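\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\mathfrak{p}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Cluster complexes beyond surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
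\subjclass[2020]{Primary 13F60, Secondary 05E45, 52B11}
\keywords{Cluster complex, exchange graph, Laurent phenomenon algebra,
green-to-red sequence}

\begin{abstract}
We study cluster complexes for which no topological model is available.
For any system of exchange relations with the Laurent property, in
particular for any Laurent phenomenon algebra, we realize the cluster
complex as a fan and show that it is independent of coefficients.
Laurent phenomenon algebras of finite type turn out to have polytopal
cluster complexes, whereas in infinite type the seeds containing a given
variable can form a disconnected graph. We also prove that the cluster
complex of a skew-symmetrizable cluster algebra is contractible unless the
algebra has a green-to-red sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster complex of a cluster algebra records which cluster variables can
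occur together. For the algebras attached to triangulated surfaces,
S.~Fomin, M.~Shapiro, and D.~Thurston \cite[Theorem~7.11]{fst} described this
complex in terms of tagged arcs; twice-punctured closed surfaces were added
in~\cite{ft}. The description has two kinds of consequences. The
\emph{structural} ones \cite[Theorem~5.6]{fst} are that a cluster determines
its seed, that the complex is independent of coefficients, that the seeds
containing a given variable are connected, and that the complex is flag. The
\emph{topological} one \cite[Theorem~10.1]{fst} is that the complex has the
homotopy type of a point or a sphere.

The structural statements are now known for all skew-symmetrizable cluster
algebras, through the work of M.~Gekhtman, M.~Shapiro, and
A.~Vainshtein~\cite{gsv-graph}, M.~Gross, P.~Hacking, S.~Keel, and
M.~Kontsevich~\cite{ghkk}, and P.~Cao and F.~Li~\cite{cl}. The totally
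sign-skew-symmetric case is studied by F.~Li and J.~Pan~\cite{lipan}. Much
less is known for the Laurent phenomenon (LP) algebras of T.~Lam and
P.~Pylyavskyy~\cite{lp}, whose exchange polynomials need not be binomials.
There, clusters determine seeds~\cite{duli}, and finite cluster complexes of
rank three are spheres~\cite{rank3}. As for the topological statement, it has
been extended to finite type~\cite{cfz,ca2} and to affine type~\cite{qt,yz}.

In this paper we extend both kinds of statements. In place of arcs, we use
the degrees of cluster variables with respect to monomial valuations. We show
the following.
\begin{itemize}
\item
\emph{For any system of exchange relations with the Laurent property, the
cluster complex is a pseudomanifold, is realized by a unimodular fan, and
depends only on the Newton polytopes of the exchange polynomials. The
cluster monomials are linearly independent} [Theorem~\ref{th:fan}].
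\item
\emph{In every rank, the exchange graph of an LP algebra of finite type is
the $1$-skeleton of a simple polytope} [Theorem~\ref{th:polytope}].
\item
\emph{The connectedness statement holds for LP algebras of finite type, but
fails for an LP algebra of rank four}
[Theorems~\ref{th:polytope} and~\ref{th:counter}].
\item
\emph{The cluster complex of a skew-symmetrizable matrix with no green-to-red
sequence is contractible} [Theorem~\ref{th:contractible}].
\item
\emph{All relations among mutations in a skew-symmetrizable cluster algebra
come from principal submatrices that have green-to-red sequences}
[Corollary~\ref{cor:relations}].
\end{itemize}
Theorem~\ref{th:contractible} generalizes the case of once-punctured closed
surfaces in \cite[Theorem~10.1]{fst} to matrices of arbitrary mutation type.
We fall short of the statement one would most like to have, that
\emph{every} skew-symmetrizable cluster complex is contractible or a homotopy
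sphere. That question is reduced here to matrices with green-to-red
sequences, for which we leave it open.

Section~\ref{sec:patterns} states the structural results, which are proved in
Sections~\ref{sec:degrees} and~\ref{sec:counter}. Section~\ref{sec:topology}
states the topological results and recalls the background they require. Their
proofs occupy Section~\ref{sec:proofs}.

\section{Laurent patterns and their cluster complexes}
\label{sec:patterns}

Let $R$ be an integral domain, and let $\Fcal$ be a field of rational
functions in $n$ variables over the fraction field of~$R$.

\begin{definition}[\emph{Laurent patterns}]
A \emph{Laurent pattern} assigns to each vertex $t$ of the edge-labeled
$n$-regular tree a free generating set $\xx_t=(x_{1;t},\dots,x_{n;t})$
of~$\Fcal$, called a \emph{cluster}, so that:
\begin{itemize}
\item
if $t$ and $t'$ are joined by an edge labeled $k$, then $x_{i;t}=x_{i;t'}$
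for $i\ne k$, and the \emph{exchange polynomial} $P=x_{k;t}\,x_{k;t'}$ is a
non-invertible element of $R[x_{i;t}^{\pm1}:i\ne k]$;
\item
every \emph{cluster variable} $x_{i;t'}$ lies in $R[\xx_t^{\pm1}]$ for
every~$t$.
\end{itemize}
Cluster variables that differ by a unit of $R$ are identified. The faces of
the \emph{cluster complex} $\Delta$ are the subsets of clusters. A
\emph{cluster monomial} is a monomial with nonnegative exponents in one
cluster.
\end{definition}

\begin{example}
Every LP algebra gives a Laurent pattern over a unique factorization
domain~\cite{lp}. Every cluster algebra in the original, totally
sign-skew-symmetric sense gives one over~$\ZZ\PP$~\cite{ca1}. With normalized
coefficients, cluster variables that differ by a unit are equal. Indeed, the
evaluation of subtraction-free expressions in $\PP$ that sends one cluster to
$(1,\dots,1)$ sends every cluster variable to~$1$.
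\end{example}

\begin{theorem}
\label{th:fan}
For any Laurent pattern, the following hold.
\begin{enumerate}
\item
There are vectors $g_v\in\ZZ^n$, one for each cluster variable $v$, that
realize $\Delta$ as a simplicial fan. Each cluster gives a basis of~$\ZZ^n$.
\item
Each face with $n-1$ elements lies in exactly two clusters, and these are
related by an exchange. Hence a cluster determines its exchange polynomials
up to units.
\item
Two Laurent patterns whose exchange polynomials have the same Newton
polytopes, edge by edge, have isomorphic cluster complexes.
\item
The cluster monomials are linearly independent over~$R$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:polytope}
Suppose that $R$ is a unique factorization domain and that there are finitely
many cluster variables. Then the fan of Theorem~\ref{th:fan} is the normal fan
of a simple polytope. In particular, $\Delta$ is an $(n-1)$-sphere, and the
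clusters containing any given face form a connected subgraph of the exchange
graph.
\end{theorem}

The remaining two parts of \cite[Theorem~5.6]{fst} do not survive in this
generality. The flag property already fails in rank two, where $\Delta$ can
be the boundary of a triangle~\cite{lp}. The failure of connectedness is less
evident.

\begin{theorem}
\label{th:counter}
There is an LP algebra of rank four over $\ZZ$ with a cluster variable $v$
such that the seeds containing $v$ form a disconnected subgraph of the
exchange graph.
\end{theorem}

\section{Degrees and leading exponents}
\label{sec:degrees}

The vectors $g_v$ will be leading exponents. This way of viewing
$\mathbf g$-vectors is due to N.~Fujita and H.~Oya~\cite{fo}, and leading
exponents are used for LP algebras of rank three in~\cite{rank3}. What we add
is the comparison of all valuations at once in Lemma~\ref{lem:rigid}.

A \emph{degree} is a homomorphism $\deg\colon\Fcal^\times\to\RR$ that vanishes
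on $R\setminus\{0\}$ and satisfies $\deg(F+F')\le\max(\deg F,\deg F')$. Call
it \emph{generic} for $t$ if its values on $\xx_t$ are linearly independent
over~$\QQ$. In that case the degree of a Laurent polynomial in $\xx_t$ is the
largest degree of its monomials, and it is attained exactly once. Every
$\QQ$-independent tuple of values comes from such a degree.

In an exchange relation $xx'=P$, let $M$ be the Laurent monomial of $P$ of
largest degree. Then
\begin{equation}
\label{eq:degree-exchange}
\deg x+\deg x'=\deg M,
\end{equation}
and $M$ involves neither $x$ nor~$x'$. So the values of $\deg$ on adjacent
clusters differ by an element of $GL_n(\ZZ)$. A degree that is generic for
one $t$ is therefore generic for all.

Fix a generic degree $\deg_0$, with values $a\in\RR^n$ on one cluster. For a
Laurent monomial $m$ in any cluster, define $g_m\in\ZZ^n$ by
$\deg_0m=\langle a,g_m\rangle$.

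\begin{lemma}
\label{lem:rigid}
If two cluster monomials $m$ and $m'$ have $g_m=g_{m'}$, then they involve the
same cluster variables with the same exponents.
\end{lemma}

\begin{proof}
Let $m$ and $m'$ be monomials in $\xx_t$ and~$\xx_{t'}$. In the expansion of
$m'$ in $\xx_t$, the monomial of largest $\deg_0$ must be~$m$. Hence
$\deg m'\ge\deg m$ for \emph{every} generic degree. By symmetry, equality
holds. Generic degrees are dense in $\RR^n$, so the Newton polytope of $m'$
in $\xx_t$ is a point. Thus $m'=rm$ with $r\in R$, and by symmetry $r$ is a
unit.

It follows that each variable in $m'$ is a unit times a Laurent monomial
in~$\xx_t$. Its exponents are nonnegative: a negative power of $x_{k;t}$
would put a non-invertible exchange polynomial in the denominator of its
expansion in the adjacent cluster. So the variables of $m$ and those of $m'$
are expressed in terms of each other by mutually inverse nonnegative integer
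matrices. Such matrices are permutation matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fan}]
Each cluster gives a basis by~\eqref{eq:degree-exchange}. If the relative
interiors of the cones of two faces meet, then they share a lattice point,
and the faces coincide by Lemma~\ref{lem:rigid}. This proves~(1). A cone of
codimension one in a fan lies in at most two maximal cones, and by
\eqref{eq:degree-exchange} an exchange supplies one on each side. This
proves~(2). Relation \eqref{eq:degree-exchange} computes all the $g_v$ from
the Newton polytopes, which gives~(3). Distinct cluster monomials have
distinct values of $\deg_0$, which gives~(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polytope}]
The fan is finite and has a maximal cone on both sides of each wall, so it is
complete. The linear relation across a wall is $g_x+g_{x'}=g_M$, where $M$ is
the $\deg_0$-leading monomial of $P=xx'$. By \cite[Lemma~2.1]{cfz}, it
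suffices to find a real function $h$ on cluster variables, extended
additively to monomials, such that
\begin{equation}
\label{eq:wall}
h(x)+h(x')\ge h(M)
\end{equation}
holds strictly at every wall. Since we can take sums, it is enough to satisfy
\eqref{eq:wall} everywhere, with strict inequality at one given wall.

Every generic degree satisfies \eqref{eq:wall} everywhere. If the polynomial
$P$ of the given wall has at least two terms, choose a generic degree for
which $M$ is not the leading monomial. Otherwise $P=rM$ with $r$ a non-unit
of~$R$. In that case let $h(v)$ be the number of prime factors, counted with
multiplicity, of the $\deg_0$-leading coefficient of $v$ in a fixed cluster.
Leading coefficients are multiplicative. So at any wall the two sides of
\eqref{eq:wall} differ by the number of prime factors of the coefficient of
$M$ in~$P$. This number is nonnegative, and it is positive at the given wall.
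\end{proof}

\section{A counterexample to connectedness}
\label{sec:counter}

We recall the rules of~\cite{lp}. An LP seed attaches to each variable $x_j$
an irreducible polynomial $F_j$ in the other variables, not itself a
variable. Put $\hat F_j=F_j/\prod_{k\ne j}x_k^{a_k}$, where $a_k$ is maximal
such that $F_k^{a_k}$ divides $F_j|_{x_k\leftarrow F_k/\xi}$ for an
indeterminate~$\xi$. Mutation at $k$ replaces $x_k$ by $x_k'=\hat F_k/x_k$.
In each $F_j$ that involves $x_k$, it substitutes
$x_k\leftarrow(\hat F_k|_{x_j=0})/x_k'$, removes the factors shared with
$\hat F_k|_{x_j=0}$, and clears monomial factors.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Start with the seed in the first row of Table~\ref{table:seeds}. Mutating at
the positions $4,1,2,3$ gives the remaining rows, with
\[
u=\frac{x^2+y^2+z^2}{vyz},\qquad s=\frac{y+uz}{x},\qquad
\bar y=\frac{u^2+s^2}{y},\qquad \bar z=\frac{1+s^2}{z}.
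\]
Only in the first of these mutations does $\hat F_k$ differ from~$F_k$.

\begin{table}[ht]
\begin{tabular}{lllll}\toprule
Cluster & $F_1$ & $F_2$ & $F_3$ & $F_4$\\ \midrule
$(x,y,z,v)$ & $(1+v)y^2+z^2$ & $x^2+z^2$ & $x^2+y^2$ & $x^2+y^2+z^2$\\
$(x,y,z,u)$ & $y+uz$ & $x^2+z^2$ & $x^2+y^2$ & $x^2+y^2+z^2$\\
$(s,y,z,u)$ & $y+uz$ & $u^2+s^2$ & $1+s^2$ & $(1+s^2)y^2+s^2z^2$\\
$(s,\bar y,z,u)$ & $u+\bar yz$ & $u^2+s^2$ & $1+s^2$ & $s^2(1+s^2)+\bar y^2z^2$\\
$(s,\bar y,\bar z,u)$ & $\bar y+u\bar z$ & $u^2+s^2$ & $1+s^2$ &
 $(1+s^2)\bar y^2+s^2\bar z^2$\\ \bottomrule
\end{tabular}
\medskip
\caption{Five consecutive seeds}
\label{table:seeds}
\end{table}

The last row has the same form as the third. Hence two more mutations, at the
positions $1$ and~$4$, give the cluster $(\bar x,\bar y,\bar z,\bar v)$ with
\[
\bar x=\frac{\bar y+u\bar z}{s},\qquad
\bar v=\frac{\bar x^2+\bar y^2+\bar z^2}{u\bar y\bar z}.
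\]
Substituting $x=(y+uz)/s$ into $v=(x^2+y^2+z^2)/(uyz)$, we find
\[
v=\frac{y\bar z+\bar yz+2u}{us^2}.
\]
The same computation applies to $\bar v$, and the result is symmetric in
$(y,z)$ and $(\bar y,\bar z)$. So $\bar v=v$.

Grade the ambient field by giving $x,y,z$ degree $1$ and $v$ degree~$0$. Then
$u$ and $s$ have degree $0$, while $\bar x,\bar y,\bar z$ have degree~$-1$. On
the other hand, consider a seed $(a,b,c,v)$ in which $F_a=pb^2+qc^2$ with
nonzero $p,q\in\ZZ[v]$, and likewise for $F_b$ and~$F_c$. The initial seed is
of this kind. Here $\hat F_a$ differs from $F_a$ at most by a power of~$v$, so
mutation at $a$ substitutes $a\leftarrow qv^{-k}c^2/a'$ in~$F_b$ for some~$k$.
After common factors are removed, $F_b$ has the same form as before, and so
does~$F_c$. If $a,b,c$ have degree $1$, then so does~$a'$. Therefore mutations
that keep $v$ produce only variables of degree~$1$, and they never reach
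$(\bar x,\bar y,\bar z,v)$.
\end{proof}

\section{Weights and the topology of cluster complexes}
\label{sec:topology}

From now on, $B$ is an $n\times n$ integer matrix, and $DB$ is skew-symmetric
for a positive integer diagonal matrix~$D$. We take principal coefficients
$y_1,\dots,y_n$ at the seed $t_0=\{x_1,\dots,x_n\}$, and we identify seeds
with their clusters. The notation $g_v$, $c_{v;t}$, $G_t$, $C_t$, $B_t$,
$\hat y_{v;t}$ is that of~\cite{ca4}. A \emph{green-to-red sequence} leads
from $t_0$ to a seed whose $\mathbf c$-vectors are all nonpositive.

\begin{theorem}
\label{th:contractible}
If $B$ has no green-to-red sequence, then its cluster complex $\Delta$ is
contractible.
\end{theorem}

Green-to-red sequences are inherited by full subquivers and by
mutations~\cite{muller}. So the theorem applies, for instance, whenever some
quiver in the mutation class contains the quiver of a once-punctured closed
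surface as a full subquiver.

\subsection{Background}
We use the following known facts. Inequalities between vectors are
coordinatewise, and $|\cdot|$ is the $\ell^1$-norm.
\begin{itemize}
\item[(F1)]
In any seed $t$, a cluster variable $w$ is a positive combination of
monomials $y^\alpha\xx_t^m$ with $\alpha\ge0$ and $G_tm=g_w+B\alpha$. Exactly
one of them has $\alpha=0$. Frozen variables do not occur in
denominators~\cite{ca2,ca4,ghkk}.
\item[(F2)]
Each $\mathbf c$-vector is nonnegative or nonpositive, and the
$\mathbf g$-vectors realize $\Delta$ as a unimodular fan~\cite{ghkk}. We have
$G_tB_t=BC_t$ and $C_t^TDG_t=D$~\cite{ca4,nz}. So the basis $(c_{v;t}^\vee)$
dual to $(g_v)_{v\in t}$ consists of positive multiples of the~$Dc_{v;t}$. If
all $c_{v;t}\ge0$, then $t=t_0$. If all $c_{v;t}\le0$, then the
$\mathbf g$-vectors of $t$ are $-e_1,\dots,-e_n$.
\item[(F3)]
The complex $\Delta$ is flag, the seeds containing a face are connected, and
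non-initial variables have nonnegative denominator vectors~\cite{cl}.
\item[(F4)]
Each face $\sigma$ lies in a unique seed $\beta(\sigma)$ whose
$\mathbf c$-vectors outside $\sigma$ are nonnegative~\cite{cgy}.
\item[(F5)]
There is a Poisson bracket, log-canonical in every $(\xx_t,y)$, for which
$\hat y_{k;t}$ commutes with the $y_j$ and
$\{\hat y_{k;t},x_{i;t}\}=\delta_{ik}D_{kk}\,\hat y_{k;t}\,x_{i;t}$
\cite{gsv-poisson}.
\end{itemize}

Let $B_\sigma$ be the principal submatrix of $B_{\beta(\sigma)}$ outside
$\sigma$, and write $c_u=c_{u;\beta(\sigma)}$. The link $\lk\sigma$ is the
cluster complex of~$B_\sigma$. Setting the variables in $\sigma$ equal to $1$
turns the seeds containing $\sigma$ into the principal coefficient pattern of
$B_\sigma$, with coefficients~$y^{c_u}$. Its $\mathbf g$-vectors are the $g_w$modulo the span of $\{g_v:v\in\sigma\}$.

We also need the scattering diagram of $B$, with principal coefficients,
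viewed in~$\RR^n$~\cite{ghkk}. Each wall has a normal vector $Dd$ with
$d\ge0$. For a generic point $Q$, let $\pf_Q$ be the automorphism of
$\QQ[\xx^{\pm1}][[y]]$ obtained by crossing walls from the positive orthant
to~$Q$. We write $\pf_-$ when $Q$ is in the negative orthant.
\begin{itemize}
\item[(S1)]
Crossing a wall multiplies $\xx^m$ by a power of a series in $y^d\xx^{Bd}$,
with exponent proportional to $\langle Dd,m\rangle$.
\item[(S2)]
The theta functions $\vartheta_m$, $m\in\ZZ^n$, form a topological basis over
$\QQ[[y]]$. A cluster monomial with $\mathbf g$-vector $m$
equals~$\vartheta_m$. The structure constants are nonnegative, and
$\vartheta_{m+m'}$ occurs in $\vartheta_m\vartheta_{m'}$. Each
$\pf_Q(\vartheta_m)$ has nonnegative coefficients, and
$\pf_-(\vartheta_m)=\xx^m$ for $m\le0$. The coefficient of
$y^\alpha\vartheta_m$ in $F$ is the coefficient of $y^\alpha\xx^m$ in
$\pf_Q(F)$, for $Q$ close enough to~$m$.
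\item[(S3)]
The walls with $d$ supported on a subset $I$ form the pullback of the diagram
of the principal submatrix~$B_I$~\cite{cl,muller}. The map $m\mapsto-m$
interchanges the diagrams of $B$ and $-B$, by the uniqueness of these
diagrams.
\item[(S4)]
Tropicalize $\hat y_{k;t}$ as a function of the $\hat y$-variables of another
seed. Its zero set is covered by countably many hyperplanes with nonnegative
normals. This is the mutation invariance \cite[Theorem~1.24]{ghkk} of the
diagram of the transposed matrix, applied to a coordinate hyperplane; see
also~\cite{reading}.
\end{itemize}

\subsection{Weights}
A function on cluster variables is always extended additively to Laurent
monomials in each cluster.

\begin{definition}[\emph{Weights}]
A real function $f$ on cluster variables is a \emph{weight with slack}
$s\in\RR_{\ge0}^n$ if
\[
f(w)\ge f(\xx_t^m)+\langle s,\alpha\rangle
\]
for every monomial $y^\alpha\xx_t^m$ of every $w$ in every seed~$t$. The slack
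is \emph{positive} if $s_0=\min_is_i>0$. We write $Z(f)$ for the zero set
of~$f$.
\end{definition}

The pairs $(f,s)$ form a convex cone. To get examples, prescribe $f$ on one
seed $t$, and let $f(w)$ be the maximum of
$f(\xx_t^m)+\langle s,\alpha\rangle$ over the monomials of $w$ in~$t$. By
positivity, the same formula then holds in every seed, so $f$ is a weight
with slack~$s$. We call such weights \emph{standard}. A standard weight with
$s=0$ is a \emph{tropical point}; this notion does not depend on~$t_0$.

The \emph{gradient} of a weight at $t$ is
$\nabla_tf=\sum_{v\in t}f(v)\,c_{v;t}^\vee$. The monomial with $\alpha=0$
gives
\begin{equation}
\label{eq:gradient}
\langle\nabla_tf,g_w\rangle\le f(w)\qquad\text{for all $t$ and $w$.}
\end{equation}
If $f\ge0$ on $\sigma$, then by (F1) the restriction of $f$ to $\lk\sigma$ is
a weight for $B_\sigma$ with slack $(\langle s,c_u\rangle)_u$.

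We will deduce Theorem~\ref{th:contractible} from the following analogue of
A.~Hatcher's theorem on arc complexes~\cite{hatcher}, valid for every~$B$.

\begin{theorem}
\label{th:sublevel}
If a weight $f$ takes a negative value, then the subcomplex $\Delta_f$
spanned by $\{v:f(v)\le0\}$ is contractible.
\end{theorem}

The idea is to show that the boundary of the region $\{f\ge0\}$ in the space
of weights is locally polyhedral, with faces indexed by~$\Delta$. This region
is a tropical relative of the superunitary region that E.~Gunawan and
G.~Muller~\cite{gm} studied in finite type.

\section{Proofs of the topological results}
\label{sec:proofs}

\subsection{Initial forms}
Let $\sigma$ be a face of a seed~$t$. Call $\eta\in\RR^n$
\emph{$\sigma$-generic} if it is orthogonal to $c_{u;t}$ for $u\notin\sigma$,
and the numbers $\langle\eta,c_{v;t}\rangle$, $v\in\sigma$, are
$\QQ$-independent. Give $y^\alpha$ the degree $\langle\eta,\alpha\rangle$, and
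give $\xx_t$ degree~$0$. The exchange relations outside $\sigma$ are
homogeneous of degree~$0$, so nothing depends on the choice of
$t\supset\sigma$. Let $\ini$ denote the part of top degree, extended
multiplicatively to fractions. The next lemma extends the projections
of~\cite{cl} and the freezing operators of F.~Qin~\cite{qin} to arbitrary
generic directions.

\begin{lemma}
\label{lem:initial}
For every seed $t$ there is a seed $\bar t\supset\sigma$ such that, for each
$w\in t$, the form $\ini(w)$ is a monomial $y^\alpha\xx_{\bar t}^{m_w}$ with
$m_w$ nonnegative outside~$\sigma$.
\end{lemma}

\begin{proof}
Nonnegativity is automatic, since $\ini(w)$ is a Laurent polynomial in every
seed containing~$\sigma$. We prove the rest by induction along mutations,
starting from a seed containing $\sigma$ and adding the claim that the $m_w$
form a basis of~$\ZZ^n$.

Write an exchange relation at $t$ as $xx'=M(1+\hat y)$, where $M$ is a
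monomial not involving~$x$. By (F1) and (F2),
$\ini(\hat y)=\hat y_{\bar t}^{\,c}$ for some $c\in\ZZ^n$. This vector is
primitive, because $\ini$ is an isomorphism between the two lattices of
monomials. If $\hat y$ has nonzero degree, then $\ini(1+\hat y)$ is $1$ or
$\ini(\hat y)$, and we keep~$\bar t$.

Otherwise $c$ vanishes on $\sigma$, by genericity. Near the point given by the
degrees of $\hat y_{\bar t}$, the tropicalization of $\hat y$ is the linear
form~$c$. By (S4), $c\ge0$ or $c\le0$. The relations (F5) pass to initial
forms, so $\langle Dc,m_w\rangle=0$ for all $w\ne x$ in~$t$. These $n-1$
independent vectors $m_w$ therefore vanish on the support of~$c$. Hence
$c=\pm e_j$, and $x_{j;\bar t}$ occurs only in $\ini(x)$, with exponent~$1$.
The formula for $\ini(x')$ now shows that $\mu_j(\bar t)$ has the required
property.
\end{proof}

\begin{lemma}
\label{lem:collar}
Let $f$ be a weight with slack~$s$.
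\begin{enumerate}
\item
If $f=0$ on $\sigma$ and $f\ge0$ on $\lk\sigma$, then $f\ge0$.
\item
For each vertex $u$ there is $\varepsilon_u>0$, independent of $f$, such that
$0\le f(u)\le\varepsilon_us_0$ and $f\ge0$ on $\lk u$ imply $f\ge0$.
\item
If $f\ge0$, $f(u)=0$, and $w$ is incompatible with $u$, then $f(w)\ge s_0$.
Thus $Z(f)$ is a face whenever $f\ge0$ has positive slack.
\item
If $f\ge0$ and $w$ is incompatible with $x_k$, then $f(x_k)+f(w)\ge s_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the monomial $\ini(w)$. For the other parts, let $\eta$ be
$\{u\}$-generic with $\langle\eta,c_{u;t}\rangle=1$. Let $w$ be incompatible
with~$u$. By Lemma~\ref{lem:initial} for $\pm\eta$, the top and bottom parts
of $w$ are monomials in suitable seeds containing~$u$. The difference $p$ of
their degrees is at least $1$, since $w$ is not itself such a monomial. If
$u^{-k}$ occurs in $w$ with $k>0$, then its coefficient is divisible by the
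$k$-th power of the exchange binomial of~$u$, so $k\le p$. Hence, when
$f\ge0$ on $\{u\}\cup\lk u$, each of the two monomials gives
\[
f(w)\ge\langle s,\alpha\rangle-p\,f(u).
\]
One of them has $|\alpha|\ge p/(2|\eta|)$, which proves (2) and~(3). If
$u=x_k$, then $\eta=e_k$ and the top monomial has $\alpha_k=p$. So
$f(w)\ge p\,(s_k-f(x_k))$, which proves~(4).
\end{proof}

For a non-initial variable $w$, the bound $k\le p$ and (F3) show that $|g_w|$
is at most a constant times the $y$-degree of~$w$. So the standard weight $e$
with $e(x_i)=1$ and sufficiently large slack satisfies
\begin{equation}
\label{eq:e}
e(w)\ge|g_w|\qquad\text{for all $w$.}
\end{equation}
We fix such an~$e$.

\subsection{Plan of the induction}
A \emph{barrier} at a face $\sigma$ is a nonzero tropical point $b\le0$ that
vanishes on~$\sigma$.

\begin{proposition}
\label{pr:local}
Let $\Ccal$ be a finitely generated cone of pairs $(f,s)$. Let $f\in\Ccal$ be
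nonnegative, with positive slack. If $f'\in\Ccal$ is close enough to $f$ and
$f'\ge0$ on $Z(f)$, then $f'\ge0$.
\end{proposition}

\begin{proposition}
\label{pr:barrier}
Let $\sigma\subset t$. If there is no barrier at $\sigma$, then the principal
submatrix of $B_t$ outside $\sigma$ has a green-to-red sequence.
\end{proposition}

Write $\mathrm P_r$ for Proposition~\ref{pr:local} in rank $r$, and
$\mathrm A_r$ for Proposition~\ref{pr:barrier} with $|t\setminus\sigma|=r$ in
arbitrary rank. Both are trivial for $r=0$. We deduce $\mathrm P_n$ from the
statements with $r<n$, and then $\mathrm A_r$ from $\mathrm P_r$
and~$\mathrm A_{r-1}$.

One formula serves in both steps. Suppose that $B_\sigma$ has a green-to-red
sequence. It leads to a seed
$\beta^*(\sigma)=\sigma\cup\{u^*:u\in\beta(\sigma)\setminus\sigma\}$ with
$g_{u^*}\equiv-g_u$ modulo~$\sigma$. If $f=0$ on $\sigma$, then
\begin{equation}
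\label{eq:two-gradients}
\nabla_{\beta(\sigma)}f=\sum_uf(u)\,c_u^\vee,\qquad
\nabla_{\beta^*(\sigma)}f=-\sum_uf(u^*)\,c_u^\vee .
\end{equation}

\subsection{Local finiteness}
Assume $\mathrm P_r$ and $\mathrm A_r$ for $r<n$. In the next three lemmas,
$(f_i)$ is a sequence of nonnegative weights with a common positive
slack~$s$, bounded at each vertex.

\begin{lemma}
\label{lem:bounded}
Let $\sigma_i\subset Z(f_i)$. Suppose that each $B_{\sigma_i}$ has a
green-to-red sequence, and that the gradients $\nabla_tf_i$ with
$t\supset\sigma_i$ are uniformly bounded. Then the $\sigma_i$ take finitely
many values.
\end{lemma}

\begin{proof}
We omit the index~$i$. Lemma~\ref{lem:collar}(4), applied in the link, gives
$f(u)+f(u^*)\ge s_0|c_u|$. By \eqref{eq:two-gradients}, the vectors $c_u$ with
$u\in\beta(\sigma)\setminus\sigma$ are bounded. We show by induction on
$|\sigma|$ that this property alone leaves finitely many choices for
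$\sigma\subset Z(f)$.

We may assume $\sigma\not\subset t_0$. Then some $v\in\sigma$ has a
nonpositive $\mathbf c$-vector in $\beta(\sigma)$. Put
$\rho=\sigma\setminus\{v\}$. By the uniqueness in (F4),
$v\notin\beta(\rho)$. Each $c_u$ is a nonnegative integer combination of the
vectors $c_{w;\beta(\rho)}$, $w\notin\rho$, by sign-coherence in~$\lk\rho$.
Those that occur in one of these combinations are bounded.

Suppose that $c_{w;\beta(\rho)}$ occurs in none. Then $g_w$ lies in the span
of the $\mathbf g$-vectors of~$\sigma$. Since $w\notin\sigma$ and $\Delta$ is
flag, $w$ is incompatible with~$v$, so $f(w)\ge s_0$. Now
$\nabla_{\beta(\rho)}f$ is a sum of nonnegative vectors, one of which is
$f(w)c^\vee_{w;\beta(\rho)}$, and it is at most $(f(x_1),\dots,f(x_n))$
by~\eqref{eq:gradient}. So $c_{w;\beta(\rho)}$ is bounded as well.

By induction there are finitely many choices for~$\rho$. The $c_u$ determine
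the span of $\sigma$, and hence determine $g_v$ modulo $\rho$ up to sign.
This leaves at most two choices for~$v$.
\end{proof}

\begin{lemma}
\label{lem:unbounded}
Suppose that $|\nabla_{t_i}f_i|\to\infty$, and let
$\sigma_i\subset Z(f_i)\cap t_i$. For large $i$ there are tropical points
$b_i$ that vanish on $\sigma_i$ and satisfy $\max_j|b_i(x_j)|=1$ and
$\min_jb_i(x_j)=-1$.
\end{lemma}

\begin{proof}
Let $b_i$ be the tropical point that agrees with $f_i$ on~$t_i$. Then
$b_i\le f_i$, so the numbers $b_i(x_j)$ are bounded above. It suffices to show
that $\max_j|b_i(x_j)|\to\infty$, and then to rescale.

Suppose that these numbers are bounded along a subsequence. Expand each $x_j$
in~$t_i$. A monomial $y^\alpha\xx_{t_i}^m$ that attains $b_i(x_j)$ satisfies
$s_0|\alpha|\le f_i(x_j)-b_i(x_j)$, so its $\alpha$ is bounded. Mutations have
logarithmic Jacobian $\pm1$, that is,
\[
\det\bigl(x_{k;t_i}\,\partial x_j/\partial x_{k;t_i}\bigr)=\pm x_1\cdots x_n .
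\]
Compare the parts of top $b_i$-degree. By multilinearity, we can choose one
such monomial for each $j$ so that the exponents $m_j$ are linearly
independent. The vectors $G_{t_i}m_j=e_j+B\alpha_j$ are then independent,
integral, and bounded. Their pairings with $\nabla_{t_i}f_i$ are the numbers
$b_i(x_j)$. So the gradients are bounded, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:finite}
The set $\bigcup_iZ(f_i)$ is finite.
\end{lemma}

\begin{proof}
Otherwise there is such a sequence whose faces $\sigma_i=Z(f_i)$ are distinct
and of equal positive size. Choose one for which this size is maximal. We
claim that, along a subsequence, there are tropical points $b_i$ as in
Lemma~\ref{lem:unbounded}. If infinitely many $\sigma_i$ have barriers,
rescale those. If not, then Proposition~\ref{pr:barrier} and
Lemma~\ref{lem:bounded} show that the gradients at seeds containing $\sigma_i$
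are unbounded, and Lemma~\ref{lem:unbounded} applies.

Let $\tau_i\ge0$ be maximal such that $f_i'=f_i+\tau_ib_i\ge0$. Then
$\tau_i\le\max_jf_i(x_j)$, so $(f_i')$ is again bounded at each vertex. If
$Z(f_i')=\sigma_i$, then Proposition~\ref{pr:local} in the link and
Lemma~\ref{lem:collar}(1) allow us to increase~$\tau_i$. Hence
$Z(f_i')\supsetneq\sigma_i$. A subsequence of $(f_i')$ now contradicts
maximality.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:local}}
First suppose that $f(u)=0$ for some~$u$. The weights $f'\in\Ccal$ with
$f'(u)\ge0$ restrict to a finitely generated cone of weights on~$\lk u$. The
claim follows from $\mathrm P_{n-1}$ and Lemma~\ref{lem:collar}(2).

For the remaining case, and for later use, put
\[
\lambda(f)=\min\{\lambda\ge0:f+\lambda e\ge0\},\qquad
M(f)=Z(f+\lambda(f)e).
\]
The function $\lambda$ is finite by \eqref{eq:gradient} and~\eqref{eq:e}. It
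is a supremum of linear functions, so it is continuous on every finitely
generated cone \cite[Theorem~10.2]{rock}. For a seed $t$, let $f_t$ be the
standard weight with slack $\one=(1,\dots,1)$ that equals $-e$ on~$t$. By
Lemma~\ref{lem:collar}, $f_t+e\ge0$, $\lambda(f_t)=1$, and $M(f_t)=t$.

\begin{lemma}
\label{lem:attained}
Let $f\in\Ccal$ have positive slack and $\lambda(f)>0$. Then $M(f)$ is a
nonempty face, and $M(f')\subset M(f)$ for all $f'\in\Ccal$ close to~$f$.
\end{lemma}

\begin{proof}
The inclusion follows from Lemma~\ref{lem:finite} and the continuity
of~$\lambda$. Choose $v$ with $f(v)<0$ and a seed $t\ni v$. On the segment
from $f_t$ to $f$ we have $\lambda>0$. The set of points $h$ of this segment
with $M(h)\ne\varnothing$ contains~$f_t$, and it is closed by the inclusion.
It is also open. Indeed, for $h'$ near $h$, let $\lambda'$ be the maximum of
$-h'/e$ on~$M(h)$. Then $h'+\lambda'e$ has a zero, and it is nonnegative by
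the case of Proposition~\ref{pr:local} already proved. Hence
$M(f)\ne\varnothing$.
\end{proof}

Now let $f$ be strictly positive. If weights $f_i\to f$ took negative values,
then $\lambda(f_i)\to0$. The faces $M(f_i)$ would be nonempty and, by
Lemma~\ref{lem:finite}, finite in number. So $f$ would have a zero. This
proves~$\mathrm P_n$. \qed

\subsection{Proof of Proposition~\ref{pr:barrier}}
We may take $t=t_0$. Let $I$ index $t_0\setminus\sigma$, with $|I|=r$. In this
proof, $\pf_Q$ and $\vartheta_m$ refer to~$B_I$. For any cluster variable $w$
of $B$, let $\bar w$ be obtained by setting the variables in $\sigma$ equal
to~$1$. Since there is no barrier at $\sigma$, the $\xx$-exponents of the
$\bar w$ positively span~$\RR^I$.

\smallskip\noindent
\emph{Step 1: the $\xx$-exponents of the series $\pf_-(\bar w)$ positively
span~$\RR^I$.}
Each $\pf_Q(\bar w)$ has nonnegative coefficients. Indeed, by (S3) it agrees,
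up to any given order in $y$, with the specialized expansion of $w$ at a point
$(Q,Q')$ with $Q'\gg0$.

Suppose that $\delta\ne0$ is nonnegative on all the exponents in question.
Some product $F$ of the $\bar w$, including all $x_i$ with $i\in I$ among its
factors, has a term with $\xx$-exponent~$0$. Since $\langle Dd,Bd\rangle=0$,
wall-crossing preserves such terms and has logarithmic Jacobian~$1$. By the
first property, each $\pf_-(x_i)$ has a term of $\delta$-degree~$0$. By the
second,
\[
\det\bigl(x_j\,\partial\pf_-(x_i)/\partial x_j\bigr)_{i,j\in I}
=\prod_{i\in I}\pf_-(x_i).
\]
The right side has a term of $\delta$-degree~$0$. The left side has none,
because the combination of its columns with coefficients $\delta_j$ contains
only terms of positive $\delta$-degree. This is a contradiction.

\smallskip\noindent
\emph{Step 2: $\pf_-(w)$ is a Laurent polynomial for each cluster variable $w$
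of~$B_I$.}
By Step~1, there is a product $F$ of the $\bar w$ such that $\pf_-(F)$
contains a monomial $y^\alpha\xx^{-N\one}$ with $N>0$. By (S2), $F$ is a
nonnegative combination of theta functions, one of which is
$\vartheta_{-N\one}=\prod_j\vartheta_{-e_j}^N$. So each $\vartheta_{-e_j}$ is
a Laurent polynomial. Our hypothesis is unchanged under $B\mapsto-B$, so by
(S3) each $\pf_-(x_j)$ is a Laurent polynomial too. The claim follows by
clearing denominators in $w$ and using positivity.

\smallskip\noindent
\emph{Step 3: a weight for~$B_I$.}
We now work in the pattern of~$B_I$. There is no barrier at any face
containing~$\sigma$. So by $\mathrm A_{r-1}$, the seed $\beta^*(v)$ exists for
every vertex~$v$. By \eqref{eq:two-gradients},
\begin{equation}
\label{eq:sign}
f\ge0\ \text{ and }\ f(v)=0\quad\Longrightarrow\quad
\nabla_{\beta^*(v)}f\le0 .
\end{equation}

Let $h(w)$ be the total $y$-degree of~$\pf_-(w)$. By positivity, $h$ is a
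nonnegative weight with slack~$\one$. Take $m$ deep inside the cone of a
seed~$t$. Then $\vartheta_{m-e_j}$ occurs in $\vartheta_m\vartheta_{-e_j}$,
and $\pf_-(\vartheta_{-e_j})$ has $y$-degree~$0$. Hence $\nabla_th\ge0$ for
all~$t$.

Suppose that $h(v)=0$ for some~$v$. By \eqref{eq:sign}, $h$ vanishes on the
seed $t=\beta^*(v)$. If some $c_{u;t}$ were nonnegative, then the variable $u'$
exchanged with $u$ would have $h(u')>0$. The gradient at the new seed would be
$-h(u')c_{u;t}^\vee$, which is not nonnegative. So all $\mathbf c$-vectors of
$t$ are nonpositive, and we are done.

\smallskip\noindent
\emph{Step 4: $h$ has a zero.}
Suppose not. Let $a\in\RR^I$ satisfy $a^TB_I\le0$ and have a positive entry.
The function $\ell(w)=\langle a,g_w\rangle$ is a tropical point with constant
gradient~$a$. We claim that $\ell\ge0$. Otherwise let $\tau$ be maximal with
$h+\tau\ell\ge0$. By $\mathrm P_r$, we have $\tau>0$ and $h+\tau\ell$ has a
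zero. But all its gradients are at least $\tau a$,
contradicting~\eqref{eq:sign}.

In particular, no vector in the cone $\{a:a^TB_I\le0\}$ has entries of both
signs. If $B_I$ were invertible, this cone would contain no line, so it would
lie in one orthant, and all nonzero entries of $B_I^{-1}$ would have the same
sign. This is impossible for a skew-symmetrizable matrix. So there is $a$ with
$a^TB_I=0$ and a positive entry. It grades the pattern of $B_I$, and by the
claim all cluster variables have nonnegative degree.

Extend $a$ by zero on $\sigma$, and let $w$ be any cluster variable of~$B$.
The $a$-degree of a monomial $y^\alpha\xx^{g_w+B\alpha}$ of $w$ is an affine
function of the coordinates of $\alpha$ in~$\sigma$. Its minimum is therefore
attained on $\ini(w)$ for some $\sigma$-generic~$\eta$. By
Lemma~\ref{lem:initial}, this minimum is nonnegative. So the tropical point
with initial values $-a$ is a barrier at $\sigma$, a contradiction. \qed

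\subsection{Proof of Theorems~\ref{th:sublevel} and~\ref{th:contractible}}
Let $f(v_0)<0$, and let $K\subset\Delta_f$ be a nonempty finite subcomplex. We
must show that $K$ is null-homotopic in~$\Delta_f$.

To the barycenter of each face $\sigma$ of $K$ attach a weight $f_t$ with
$t\supset\sigma$. Interpolating linearly over the barycentric subdivision
gives weights $f_z$, $z\in K$, with $f_z+e\ge0$. On the simplex given by a
chain $\sigma_0\subset\dots\subset\sigma_k$, the weight $f_z+e$ vanishes
on~$\sigma_0$. So $\lambda(f_z)=1$ and $M(f_z)\supset\sigma_0$ there.

We build a family of weights $f'+\tau f$ over the cone on~$K$. Start from
$f_z+\varepsilon f$ with $\varepsilon>0$, increase the coefficient $\tau$ to a
large number $L$, and then move $f'=f_z$ linearly to a fixed~$f_{z_0}$. This
family lies in a finitely generated cone and has positive slack. Moreover
$\lambda\ge1$ throughout, as we see by evaluating on $\sigma_0$ in the first
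stage and at $v_0$ in the second. For $w\in M(f'+\tau f)$ we therefore have
\[
\tau f(w)=-(f'+\lambda e)(w)\le0 .
\]
Thus $M$ assigns to each point of the cone a nonempty face of~$\Delta_f$.

By Lemma~\ref{lem:attained} and compactness, the cone has a subdivision such
that, on each simplex, all values of $M$ lie in one face of~$\Delta_f$. Send
each vertex of this subdivision to an element of the value of $M$ at that
vertex. This defines a simplicial map $\varphi$ from the cone to~$\Delta_f$.

Suppose that $\varepsilon$ is small. By Lemma~\ref{lem:attained} and
compactness again, $\varphi$ then carries the simplex of $K$ given by
$\sigma_0\subset\dots\subset\sigma_k$ into the closed star of $\sigma_0$
in~$\Delta_f$. So does the inclusion of~$K$. Stars are contractible, so the two
maps are homotopic by the carrier lemma \cite[Lemma~10.1]{bjorner}. This proves
Theorem~\ref{th:sublevel}.

If $B$ has no green-to-red sequence, then Proposition~\ref{pr:barrier} with
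$\sigma=\varnothing$ gives a barrier~$b$. Since $\Delta_b=\Delta$,
Theorem~\ref{th:contractible} follows. \qed

\subsection{Relations among mutations}
The description of cycles in the graph of flips \cite[Theorem~9.17]{fst} has
the following general counterpart.

\begin{corollary}
\label{cor:relations}
Let $\mathbf E_\sigma$ be the graph of seeds containing~$\sigma$. The
fundamental group of the exchange graph is normally generated by cycles in
those $\mathbf E_\sigma$ for which $B_\sigma$ has a green-to-red sequence.
\end{corollary}

\begin{proof}
If $B$ has such a sequence, take $\sigma=\varnothing$. Otherwise $n\ge2$, so
the graphs $\mathbf E_v$ cover the exchange graph. Their nonempty
intersections are connected, and their nerve is the simply connected
complex~$\Delta$. Attaching a cone to each $\mathbf E_v$ therefore gives a
simply connected space, by van Kampen's theorem. Now use induction on~$n$.
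\end{proof}

\begin{problem}
Suppose that $B$ has a green-to-red sequence. Is $\Delta$ always contractible
or homotopy equivalent to a sphere?
\end{problem}

\end{document}
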